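\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\hf{{\textstyle{1 \over 2}}}
\def\qt{{\textstyle{1 \over 4}}}

\title{The size of the remainder\\ in the asymptotic Li criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_n$ be the difference between the Li coefficient $\lambda_n$ and its
smooth trend. Under the Riemann Hypothesis we prove that
$E_n=O(\sqrt{n\log n})$, and that the root mean square of $E_n$ has exact order
$(n\log n)^{1/4}$. Without hypothesis, $E_n$ and $-E_n$ both exceed
$n^{1/4}(\log n)^{1/2-\eps}$ infinitely often. These results come from a formula
of Riemann--Siegel type, which expresses $E_n$ by a finite sum over zeros and a
finite sum over primes.
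\end{abstract}

\emph{Li's criterion} \cite{Li,BL} identifies the Riemann Hypothesis (RH) with
the positivity of a real sequence $\lambda_n$. Voros \cite{V} turned it into an
\emph{asymptotic alternative}: with $\gamma$ denoting Euler's constant, the remainder
\begin{equation}\label{E}
E_n=\lambda_n-\hf n(\log n-1+\gamma-\log 2\pi)
\end{equation}
is $o(n)$ if RH is true, and oscillates exponentially if RH is false.
Lagarias \cite{Lg} reduced $o(n)$ to $O(\sqrt n\log n)$. He also noted that the
computed values allow a smaller order of growth, which would remain to be explained.

Here we show that \emph{the correct exponent in mean square is $1/4$}, and we find
the logarithmic factor too. We first derive an unconditional formula (\ref{RS})
for $E_n$. It improves the pointwise error on both branches of the alternative to
$O(\sqrt{n\log n})$, with an explicit constant (\ref{T1}). It also yields large
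values of both signs (\ref{T2}) and, under RH, the exact order
$N^{3/2}\sqrt{\log N}$ of $\sum_{n\le N}E_n^2$ (\ref{T3}). The Theorem at the end
of Sect.~3 collects these statements. Montgomery's pair correlation conjecture
then fixes the constant in the mean square (Sect.~4).

We obtain $E_n=O(n^{1/4+\eps})$ for almost all $n$, but \emph{not for every $n$};
Sect.~5 describes an obstacle. A proof of RH, with a Lean formalization, was
announced in November 2026 \cite{Al} (see \cite{Ba}). We make no use of it.
Granting it, everything stated below under RH alone is unconditional.

\section{Background and notations.}

The nontrivial zeros $\rho$ of $\zeta(s)$ are counted with multiplicity, and
$\lambda_n=\sum_\rho[1-(1-1/\rho)^n]$, with conjugate zeros paired. With
$\Xi(s)=s(s-1)\Gamma(s/2)\pi^{-s/2}\zeta(s)$, one has \cite{K,Li}
\begin{equation}\label{GF}
f(z)=\frac{\d}{\d z}\log\Xi\Bigl(\frac1{1-z}\Bigr)=\sum_{n\ge1}\lambda_nz^{n-1}.
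\end{equation}
Put $k_n(s)=(1-1/s)^{-n}$. The factor $(s-1)\zeta(s)$ of $\Xi$ contributes
$1+\Res_{s=1}k_n\,\zeta'/\zeta$ to $\lambda_n$. The other factors contribute the
trend in (\ref{E}) up to $O(1)$, unconditionally
(\cite[Sect.~4]{V}, \cite[thm~5.1]{Lg}). Hence
\begin{equation}\label{RES}
E_n=\Res_{s=1}\,k_n(s)\frac{\zeta'}{\zeta}(s)+O(1).
\end{equation}

We write $\tau,\tau'$ for positive ordinates of zeros, and $\mathcal N(t)$ for
their counting function. Then \cite[chap.~9]{Ti}
\begin{equation}\label{NT}
\mathcal N(t)\sim\frac{t\log t}{2\pi},\qquad \mathcal N(t+1)-\mathcal N(t)\ll\log t .
\end{equation}
By \cite[thm~9.6(A)]{Ti} and the functional equation, $\zeta'/\zeta(s)\ll\log^2|s|$
when $s$ is large and at distance $\gg1/\log|s|$ from all zeros, trivial or not.
On the critical line,
\[
k_n(\hf\pm\mi t)=\e^{\mp\mi n\theta(t)},\qquad
\theta(t)=2\arctan\frac1{2t},\qquad \theta'(t)=-\frac1{t^2+\qt}.
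\]
For integers $m\ge2$, with $\Lambda$ the von Mangoldt function, we set
\[
\omega_m=\sqrt{\log m},\qquad c_m=\frac{\Lambda(m)}{m^{1/2}(\log m)^{3/4}} .
\]
Chebyshev's estimates give $\sum_{m\le M}c_m\ll\sqrt M$ and
$\sum_{m\le M}c_m^2\ll\sqrt{\log M}$.

We also need \emph{Montgomery's theorem} \cite{Mo}: under RH, uniformly for
$|\alpha|\le1-\eps$,
\[
\frac{2\pi}{t\log t}\sum_{\tau,\tau'\le t}\frac{4\,t^{\mi\alpha(\tau-\tau')}}{4+(\tau-\tau')^2}
=(1+o(1))\,t^{-2|\alpha|}\log t+|\alpha|+o(1).
\]
Integration against $\max(0,1-2|\alpha|)$ shows that $O(t\log t)$ pairs have
$|\tau-\tau'|\le1/\log t$. Cutting $(0,t]$ into cells of length $1/\log t$, and
applying $2xy\le x^2+y^2$ to the numbers of zeros in two cells, we get
\begin{equation}\label{PB}
\sum_{\tau,\tau'\le t}(1+|\tau-\tau'|\log t)^{-2}\ll t\log t .
\end{equation}
Next let $g\in C_c^\infty(0,\infty)$ and $r(v)=\int g(\alpha)\cos\alpha v\,\d\alpha$.
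Under RH, if $g$ is supported in $(0,1)$, then
\begin{equation}\label{PC}
\sum_{\tau,\tau'\le t}r\bigl((\tau-\tau')\log t\bigr)
=\frac{t\log t}{2\pi}\Bigl(\int_0^\infty g(\alpha)\min(\alpha,1)\,\d\alpha+o(1)\Bigr);
\end{equation}
here (\ref{PB}) serves to remove the weight $4/(4+(\tau-\tau')^2)$.
By \emph{Hypothesis PC} we mean that (\ref{PC}) holds for all
$g\in C_c^\infty(0,\infty)$. This smoothed form of Montgomery's conjecture is
assumed only in Sect.~4.

Fourier transforms are normalized as $\hat h(\omega)=\int h(v)\e^{-\mi\omega v}\d v$.

\section{A Riemann--Siegel form for $\lambda_n$.}

As in \cite[Sect.~6]{Lg}, we start by moving a contour in (\ref{RES}). The
arithmetic form of $\lambda_n$ in terms of Laguerre polynomials
\cite{BL,C} underlies the prime sum below. The additional step is to use a
circle on which the truncations over zeros and over primes match.

\medskip\noindent{\bf Proposition.}
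\emph{Let $\sqrt{n/\log n}\le Y\le2\sqrt n$, and define $M$ by $Y^2\log M=n$.
Unconditionally and uniformly in $Y$, as $n\to\infty$,}
\begin{equation}\label{RS}
E_n=-\!\!\sum_{|\rho-1/2|\le Y}\!\!k_n(\rho)+P_n(M)
+O\bigl((M^{1/2}+n^{1/4}M^{-1/2})\log^2n\bigr),
\end{equation}
\emph{where}
\[
P_n(M)=\frac{n^{1/4}}{\sqrt\pi}\sum_{2\le m\le M}c_m\cos\Bigl(2\sqrt n\,\omega_m+\frac\pi4\Bigr).
\]

\emph{Proof.} Note that $\e^{1/4}\le M\le n$. Write $w=s-\hf$. For $|w|\ge n^{1/3}$,
\begin{equation}\label{KN}
k_n(s)=\e^{n/w}\bigl(1+O(n|w|^{-3})\bigr).
\end{equation}

1) \emph{The contour.} By (\ref{NT}), we can increase $Y$ by at most $1$ so that
the circle $C=\{|w|=Y\}$ stays at distance $\gg1/\log n$ from all zeros of $\zeta$.
This adds $O(\log n)$ terms to the sum over zeros, each $O(M^{1/2})$ by (\ref{KN}).
It changes $M$ by $O(Mn^{-1/2}\log^{3/2}n)$, and each term thereby lost from $P_n$
is $O(n^{1/4}M^{-1/2}\log^{1/4}n)$. Both changes lie within the stated error.
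We may thus assume that $\zeta'/\zeta\ll\log^2n$ on $C$, with $\log M\ge1/5$.

Each trivial zero inside $C$ has $0<k_n(-2j)\le\e^{-n/(Y+1)}$. So (\ref{RES}) gives
\begin{equation}\label{CI}
\frac1{2\pi\mi}\oint_Ck_n\frac{\zeta'}\zeta\,\d s
=E_n+\sum_{|\rho-1/2|\le Y}k_n(\rho)+O(1).
\end{equation}
On $C$ we have $n/w=\bar w\log M$, hence
\begin{equation}\label{MOD}
|k_n(s)m^{-s}|\asymp m^{-1/2}(M/m)^{\Re w}\qquad(m\ge1).
\end{equation}
Cut $C$ at $\Re w=\eta:=\hf+1/\log n$ into a right arc $C_+$ and a left arc $C_-$.
Let $I_m$ be the integral of $k_n(s)m^{-s}$ over $C_+$ if $m>M$, and over $C_-$ if
$m\le M$. The Dirichlet series of $\zeta'/\zeta$ converges absolutely on $C_+$, so
\begin{align}
\oint_Ck_n\frac{\zeta'}\zeta\,\d s={}&-\sum_{m\le M}\Lambda(m)\oint_Ck_n(s)m^{-s}\d s
+\int_{C_-}k_n\frac{\zeta'}\zeta\,\d s\nonumber\\
&+\sum_{m\le M}\Lambda(m)I_m-\sum_{m>M}\Lambda(m)I_m .\label{DEC}
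\end{align}

2) \emph{The arcs.} For every $\kappa>0$,
$\int_C\e^{-\kappa|\Re w-\eta|}|\d w|\ll1/\kappa$; to see this, treat
$|\Re w|\le Y/2$ and its complement separately. By (\ref{MOD}), the integral of
$k_n\zeta'/\zeta$ over $C_-$ is therefore $O(M^{1/2}\log^2n)$, and
\[
I_m\ll\frac{M^{1/2}\,m^{-1-1/\log n}}{|\log(M/m)|}.
\]
It follows that $\sum_{|m-M|>1}\Lambda(m)|I_m|\ll M^{1/2}\log^2n$.

For $|m-M|\le1$, put $w=Y\e^{\mi\phi}$. Then
\[
I_m=\frac{\mi Y}{\sqrt m}\int(M/m)^{Y\cos\phi}\,
\e^{\mi(\phi-Y\log(Mm)\sin\phi)}\bigl(1+O(n/Y^3)\bigr)\d\phi .
\]
On the relevant arc the amplitude $(M/m)^{Y\cos\phi}$ is bounded, and it is
monotone on each half of the arc. The phase has first derivative $\gg Y$ in modulus
where $|\sin\phi|\le\hf$, and second derivative $\gg Y$ in modulus elsewhere.
The first and second derivative tests \cite[lemmas~4.2, 4.4]{Ti} and partial
integration give $I_m\ll M^{-1/2}(Y^{1/2}+n/Y^2)\ll n^{1/4}M^{-1/2}$.

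3) \emph{The main terms.} For $2\le m\le M$, move the circle to
$|w|=Y_m:=\sqrt n/\omega_m$. There $n/w-w\log m=-2\mi\sqrt n\,\omega_m\sin\phi$.
By (\ref{KN}) and Bessel's integral,
\[
\frac1{2\pi\mi}\oint k_n(s)m^{-s}\d s
=m^{-1/2}\bigl(Y_mJ_1(2\sqrt n\,\omega_m)+O(\log m)\bigr).
\]
Since $J_1(x)=-\sqrt{2/(\pi x)}\cos(x+\pi/4)+O(x^{-3/2})$, the first term on the
right of (\ref{DEC}), divided by $2\pi\mi$, is $P_n(M)+O(M^{1/2}\log n)$.
Comparison with (\ref{CI}) proves (\ref{RS}). \hfill$\square$

\section{The alternative with its remainder, $n\to\infty$.}

First take $Y=\sqrt{2n/\log n}$, so that $M=\sqrt n$. Then $P_n(M)\ll\sqrt n$,
and the error in (\ref{RS}) is $O(n^{1/4}\log^2n)$. Every zero with
$\Re\rho\le\hf$ has $|k_n(\rho)|\le1$, and at most $2\mathcal N(Y)$ of them occur.
By (\ref{NT}), we obtain without hypothesis
\begin{equation}\label{PW}
\Bigl|E_n+\sum_{\substack{\Re\rho>1/2\\|\rho-1/2|\le Y}}k_n(\rho)\Bigr|
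\le2\mathcal N(Y)+O(\sqrt n)=\Bigl(\frac1{\pi\sqrt2}+o(1)\Bigr)\sqrt{n\log n}.
\end{equation}

\subsection*{[RH false]}

The sum in (\ref{PW}) is now nonempty for large $n$, and displays all the
exponentially growing terms. We recall why both signs occur
(cf.\ \cite[thm~1]{BL}). The series $\sum E_nz^n$ differs from $zf(z)$ by a
function holomorphic in the unit disk. So its radius of convergence is less
than $1$, while it has no singularity on $[0,1)$, because $\Xi$ has no real zero.
By Pringsheim's theorem, neither $n^A+E_n$ nor $n^A-E_n$ can be eventually
nonnegative. Thus
\begin{equation}\label{RF}
E_n=\Omega_\pm(n^A)\qquad\mbox{for every }A .
\end{equation}

\subsection*{[RH true]}

The sum in (\ref{PW}) is empty, which gives the pointwise bound.
The sum over zeros in (\ref{RS}) becomes
\[
Z_n(Y)=2\sum_{\tau\le Y}\cos n\theta(\tau).
\]

1) \emph{Pairs of zeros at the relevant height.} Let $N\to\infty$, and set
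\[
L=\hf\log N,\qquad T=\sqrt{N/L},\qquad\mbox{so that}\quad
N/T^2=L,\quad\log T\sim L,\quad TL=\sqrt{NL}.
\]
Fix $0<a<B$ and consider ordinates up to $BT$. Call a pair \emph{near} if
$|\tau-\tau'|\le1$. By (\ref{NT}) there are $O(TL^2)$ near pairs, and $O(L^2)$ of
them straddle any given height. The sum of $(L|\tau-\tau'|)^{-3}$ over all other
pairs is $o(TL)$. The formula for $\theta'$ gives, for large $N$,
\begin{align}
N|\theta(\tau)-\theta(\tau')|&\ge L|\tau-\tau'|/(2B^2)&&\mbox{for all pairs},\label{TH1}\\
N(\theta(\tau')-\theta(\tau))&=(T/\tau)^2(\tau-\tau')L+O(L/T)&&\mbox{for near pairs above }aT.\label{TH2}
\end{align}

\noindent{\bf Lemma.}
\emph{Let $g(\alpha,b)$ be smooth, and supported in a fixed compact subset of
$\{\alpha>0\}$ for $a\le b\le B$. Suppose that each $g(\cdot,b)$ satisfies
(\ref{PC}), and put $r_b(v)=\int g(\alpha,b)\cos\alpha v\,\d\alpha$. Then}
\[
\sum_{aT<\tau,\tau'\le BT}r_{\tau/T}\bigl((\tau-\tau')L\bigr)
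=\frac{TL}{2\pi}\Bigl(\int_a^B\!\!\int_0^\infty g(\alpha,b)\min(\alpha,1)\,\d\alpha\,\d b+o(1)\Bigr).
\]

\emph{Proof.} By the counts above, the pairs straddling a given height contribute
$o(TL)$. If $g$ does not depend on $b$, subtract (\ref{PC}) at $t=aT$ from
(\ref{PC}) at $t=BT$. Replacing $\log t$ by $L$ costs $o(TL)$, by (\ref{PB}) and the
bound $r((1+\eps)v)-r(v)\ll|\eps|(1+|v|)^{-2}$.
In general, divide $[a,B]$ into intervals of length at most $\eps$ and freeze $b$
on each. Since $r_b(v)-r_{b'}(v)\ll|b-b'|(1+|v|)^{-2}$, this costs $O(\eps TL)$ by
(\ref{PB}). Let $\eps\to0$. \hfill$\square$

\medskip
2) \emph{The mean square.} Fix a smooth $\chi\ge0$ with compact support in
$(y_1,y_2)$, where $y_1>0$. For real sequences put
\[
\|X\|^2=\frac1{NTL}\sum_n\chi(n/N)X_n^2 .
\]
Implied constants may depend on $\chi$. Apply (\ref{RS}) with $Y=BT$ and
$B^2\ge4y_2$. Then $M=M(n)$ satisfies
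$N^{y_1/(2B^2)}\le M\le N^{y_2/(2B^2)}\le N^{1/8}$, so the error term has norm $o(1)$.

For the prime part, bound $P_n^2$ by
$\sqrt n\,|\sum_{m\le M(n)}c_m\e^{2\mi\sqrt n\,\omega_m}|^2$, and sum the expanded
square over $y_1N\le n\le y_2N$, after taking out $\sqrt n\ll\sqrt N$.
The diagonal is $O(N\sqrt L/B)$. For $m\ne m'$, the variable $n$ runs over an
interval. There the derivative of $2\sqrt n(\omega_m-\omega_{m'})$ is monotone, and
its modulus is $o(1)$ and $\gg N^{-5/8}/\log N$. By the Kusmin--Landau inequality
\cite[thm~2.1]{GK}, the sum over $n$ is $O(N^{5/8}\log N)$. As
$(\sum c_m)^2\ll N^{1/8}$, all these terms together are $o(N)$. Hence
\begin{equation}\label{EZ}
\|E+Z(BT)\|\ll B^{-1/2}+o(1).
\end{equation}

For the zeros, let $W(v)=\int\chi(y)\cos yv\,\d y$. If $I,I'$ are subintervals of
$(0,BT]$, Poisson summation gives
\begin{equation}\label{POI}
4\sum_n\chi\Bigl(\frac nN\Bigr)\sum_{\tau\in I,\,\tau'\in I'}\cos n\theta(\tau)\cos n\theta(\tau')
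=2N\sum_{\tau\in I,\,\tau'\in I'}W\bigl(N(\theta(\tau)-\theta(\tau'))\bigr)+O(1).
\end{equation}
Indeed $1/(2BT)\le\theta(\tau)\le1/14$, so all the omitted frequencies are
$\gg1/T$, and their terms decay faster than any power of $N/T$.
We draw three consequences.

(i) By (\ref{TH1}) and (\ref{PB}), $\|Z(BT)\|\ll_B1$. The same argument gives
$\|Z(aT)\|^2\ll a$ for $a\le\hf$ and $N$ large in terms of $a$.

(ii) The scalar product of $Z(aT)$ and $Z(BT)-Z(aT)$ is $o(1)$, since it only
involves pairs straddling $aT$.

(iii) For $I=I'=(aT,BT]$, (\ref{TH1}) and (\ref{TH2}) let us replace the argument
of $W$ by $(T/\tau)^2(\tau-\tau')L$, changing the sum over pairs by $o(TL)$.
The Lemma with $g(\alpha,b)=b^2\chi(b^2\alpha)$ then gives
\begin{equation}\label{BLK}
\|Z(BT)-Z(aT)\|^2\longrightarrow\frac1\pi\int\chi(y)\int_a^B\min(y/b^2,1)\,\d b\,\d y .
\end{equation}
This holds under RH alone if $a^2\ge y_2$, since each $g(\cdot,b)$ is then supported
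in $(0,1)$. Under Hypothesis PC it holds for all $a>0$.

From (\ref{EZ}) and (i) we get $\|E\|\ll1$. In the other direction, use
(\ref{EZ}), (ii) and (\ref{BLK}) with $a=\sqrt{y_2}$, and let $B\to\infty$. This gives
$\liminf\|E\|^2\ge(\pi\sqrt{y_2})^{-1}\int\chi(y)y\,\d y$.
Now $\|E\|^2$ is linear in $\chi$. Splitting $\chi$ into pieces with narrow
supports, we obtain
\[
\liminf_{N\to\infty}\|E\|^2\ge\frac1\pi\int\chi(y)\sqrt y\,\d y .
\]
Sum the upper bound over dyadic ranges, and let $\chi$ increase to the indicator
of $(0,1)$ in the lower bound. Since $NTL=N^{3/2}\sqrt{\hf\log N}$, the result is
\begin{equation}\label{MS}
\Bigl(\frac{\sqrt2}{3\pi}+o(1)\Bigr)N^{3/2}\sqrt{\log N}\le\sum_{n\le N}E_n^2\ll N^{3/2}\sqrt{\log N}.
\end{equation}

3) \emph{Large values: isolating the primes.} Let $U$ be large,
$\ell=\log\log U$ and $\omega_0=\sqrt\ell$. Fix an even Schwartz function $h\ge0$
with $\int h=1$, such that $\hat h$ is positive on $(-\hf,\hf)$ and zero outside.
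(Take $\hat h$ to be the convolution square of a suitable bump.)
As is classical for two-sided oscillation results, we use the kernels
\[
K_\pm(v)=\omega_0h(\omega_0v)\bigl(1\pm\cos(\omega_0v+\pi/4)\bigr).
\]
They are nonnegative and have mass $1$, and $\hat K_\pm(\omega)=0$ for
$|\omega|\ge3\omega_0/2$. For $\omega>0$,
\begin{equation}\label{KER}
\int K_\pm(v)\cos\Bigl(\omega(u+v)+\frac\pi4\Bigr)\d v
=\hat h\Bigl(\frac\omega{\omega_0}\Bigr)\cos\Bigl(\omega u+\frac\pi4\Bigr)
\pm\frac12\,\hat h\Bigl(\frac\omega{\omega_0}-1\Bigr)\cos\omega u .
\end{equation}

Let $U^{1/2}\le u\le U^2$, $M_0=u^{1/10}$ and $Y=u/(2\sqrt{\log M_0})$.
For $|v|\le u^{1/10}$, apply (\ref{RS}) to $n=n(v)=\lfloor(u+v)^2/4\rfloor$.
Here $M=M_0+o(1)$, so replacing $M$ by $M_0$ affects at most one term. Moreover
\[
n=\frac{u^2}4+\frac{uv}2+O(u^{1/5}),\qquad 2\sqrt n=u+v+O(1/u),\qquad
\sum_{\tau\le Y}\theta(\tau)\ll\log^2u .
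\]
Therefore, uniformly in $v$,
\begin{align*}
E_{n(v)}={}&-2\sum_{\tau\le Y}\cos\Bigl(\Bigl(\frac{u^2}4+\frac{uv}2\Bigr)\theta(\tau)\Bigr)\\
&+\sqrt{\frac u{2\pi}}\sum_{m\le M_0}c_m\cos\Bigl(\omega_m(u+v)+\frac\pi4\Bigr)+O(\sqrt u).
\end{align*}
Integrate against $K_\pm$. In the two sums, the integration extends to all real
$v$ at negligible cost. Every zero then drops out, because its frequency in $v$
is at least $u\theta(Y)/2\sim\sqrt{\log M_0}$, which exceeds $3\omega_0/2$.
The first term of (\ref{KER}) only involves $m\le(\log U)^{1/4}$. Thus
\begin{equation}\label{CONV}
\int_{|v|\le u^{1/10}}K_\pm(v)E_{n(v)}\,\d v
=\sqrt{\frac u{2\pi}}\Bigl(\pm\hf V(u)+O\bigl((\log U)^{1/8}\bigr)\Bigr),
\end{equation}
where
\[
V(u)=\sum_mc_m\,\hat h(\omega_m/\omega_0-1)\cos\omega_mu .
\]
This sum has nonnegative coefficients independent of $u$, and runs over
$m\le(\log U)^{9/4}<M_0$. In particular $V(u)\ll(\log U)^{9/8}$.

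\medskip
4) \emph{Large values: resonance.} We use Soundararajan's resonance method
\cite{So}, with the allocation of primes among scales due to Bondarenko and Seip
\cite{BS}. Each factor of the resonator is a test vector of the kind used for
eigenvalues of Hamming balls (cf.\ \cite{FT}). No linear independence of the
$\omega_p$ is needed.

Let $J=\lfloor\ell/4\rfloor$. For $1\le j\le J$, let $\mathcal P_j$ be the set of
primes in $(\e^j\ell\log U,\ \e^{j+1}\ell\log U]$. It has $d_j\asymp\e^j\log U$
elements. They satisfy $1\le\omega_p/\omega_0\le5/4$, so their coefficients in $V$
are at least some $\beta_j\asymp\ell^{-1/4}(\e^j\log U)^{-1/2}$. Put
\[
q_j=\Bigl\lfloor\frac{\log U}{10\,j^2\log J}\Bigr\rfloor,\qquad
\mu_j=\sqrt{q_j(d_j-q_j+1)};
\]
then $1\le q_j\le d_j/2$ for large $U$.

Regard the $z_m=\e^{\mi\omega_mu}$ as independent variables, with
$\bar z_m=z_m^{-1}$. Write $X\succeq X'$ if the Laurent polynomial $X-X'$ has
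nonnegative coefficients. Let $e_{j,q}$ be the $q$-th elementary symmetric
polynomial in the $z_p$, $p\in\mathcal P_j$, and let $X_j=e_{j,1}$. Counting subsets gives
\[
X_j\,e_{j,q-1}\succeq q\,e_{j,q},\qquad \bar X_j\,e_{j,q}\succeq(d_j-q+1)\,e_{j,q-1}.
\]
Hence $R_j=\sqrt{d_j-q_j+1}\,e_{j,q_j-1}+\sqrt{q_j}\,e_{j,q_j}$ satisfies
$(X_j+\bar X_j)R_j\succeq\mu_jR_j$. With $R=\prod_jR_j$, it follows that
$VR\bar R\succeq G\,R\bar R$, where
\[
G=\frac12\sum_{j\le J}\beta_j\mu_j
\asymp\frac{\sqrt{\log U}}{\ell^{1/4}}\sum_{j\le J}\frac1{j\sqrt{\log J}}
\asymp\frac{\sqrt{\log U\log\ell}}{\ell^{1/4}} .
\]
Every monomial has a positive integral over $\mathbb R$ against
$\d\nu=\e^{-u^2/(2U^2)}\d u$. If $Q$ is the sum of the squared coefficients of $R$,
we therefore have
\begin{equation}\label{RESO}
\int V|R|^2\,\d\nu\ge G\int|R|^2\,\d\nu,\qquad\int|R|^2\,\d\nu\ge UQ .
\end{equation}
The number $H$ of monomials in $R$ is $\prod_j\binom{d_j+1}{q_j}$, so
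\[
\log H\le\sum_{j\le J}q_j\bigl(j+2\log j+\log\log J+O(1)\bigr)
\le\bigl({\textstyle\frac1{10}}+o(1)\bigr)\log U .
\]
By Cauchy--Schwarz, $|R(u)|^2\le HQ\le U^{1/5}Q$. The ranges $|u|<U^{1/2}$ and
$|u|>U^2$ thus contribute $o(UQ)$ to $\int|V||R|^2\d\nu$. Since $V$ is even,
(\ref{RESO}) provides $u\in[U^{1/2},U^2]$ with $V(u)\ge G/2$.
By (\ref{CONV}), for each sign there is then an $n\sim u^2/4$ with
$\pm E_n\gg n^{1/4}G$, and $\log n\asymp\log U$.

\subsection*{Recapitulation}

We combine (\ref{PW}), (\ref{RF}), (\ref{MS}) and paragraph 4). Note that
(\ref{RF}) implies (\ref{T2}) when RH is false, and is incompatible with any
polynomial bound.

\medskip\noindent{\bf Theorem} (asymptotic criterion with remainder).
\emph{Without hypothesis, as $n\to\infty$,}
\begin{gather}
\Bigl|E_n+\sum_{\substack{\Re\rho>1/2\\|\rho-1/2|^2\le2n/\log n}}\Bigl(1-\frac1\rho\Bigr)^{-n}\Bigr|
\le\Bigl(\frac1{\pi\sqrt2}+o(1)\Bigr)\sqrt{n\log n},\label{T1}\\[4pt]
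E_n=\Omega_\pm\biggl(n^{1/4}\,\frac{\sqrt{\log n\,\log\log\log n}}{(\log\log n)^{1/4}}\biggr).\label{T2}
\end{gather}
\emph{Moreover,}
\begin{align}
\mbox{\bf [RH true]}\quad&\Leftrightarrow\quad E_n=O\bigl(\sqrt{n\log n}\bigr)\nonumber\\
&\Leftrightarrow\quad\sum_{n\le N}E_n^2\asymp N^{3/2}\sqrt{\log N};\label{T3}\\
\mbox{\bf [RH false]}\quad&\Leftrightarrow\quad E_n=\Omega_\pm(n^A)\ \mbox{\emph{ for every} }A.\nonumber
\end{align}
\emph{In the first case the explicit lower bound in (\ref{MS}) holds.}
\medskip

Two corollaries follow, by Chebyshev's inequality and by partial summation.

- Under RH, for any $\xi(n)\to\infty$, we have $|E_n|\le\xi(n)(n\log n)^{1/4}$
outside a set of $n$ of density zero.

- For each fixed $b>3/2$, RH is equivalent to
\begin{equation}\label{SER}
\sum_{n\ge2}\frac{E_n^2}{n^{3/2}(\log n)^b}<\infty ,
\end{equation}
whereas for $b=3/2$ this series diverges unconditionally.

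\medskip
The trend in (\ref{E}) goes back to Keiper \cite{K}. The remainder $o(n)$ under RH
is due to Oesterl\'e (unpublished) and Voros; see \cite{V}. To our knowledge, the
best later estimates are those of Lagarias and of Arias de Reyna.

Lagarias \cite[thm~1.1]{Lg} has an unconditional formula in terms of the zeros up
to height $\sqrt n$, with error $O(\sqrt n\log n)$. For $\zeta$, (\ref{T1}) gains a
factor $\sqrt{\log n}$ on it. On the [RH false] side, (\ref{T1}) also replaces the
error $o(\e^{\eps n})$ of \cite{V}; the sign of the sum over zeros is that of the
later account \cite{V2}.

Arias de Reyna \cite{AR} proved that RH is equivalent to $\sum E_n^2/n^2<\infty$.
Criterion (\ref{SER}) lowers the exponent $2$ to $3/2$, and is best possible even
in the power of the logarithm.

We know of no earlier lower bound for $E_n$ by a power of $n$ under RH.
The exponent $1/4$ explains why the computed remainders \cite{K,Ma} are so much
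smaller than $\sqrt n$. By (\ref{T2}), the bound $O(n^\eps)$ suggested on numerical
grounds in \cite{MSS} is false.

\section{Finer estimates from pair correlation.}

\noindent{\bf Proposition.} \emph{Under RH and Hypothesis PC,}
\begin{equation}\label{FIN}
\sum_{n\le N}E_n^2\sim\frac{2\sqrt2}{3\pi}N^{3/2}\sqrt{\log N},
\qquad E_n=o\bigl(\sqrt{n\log n}\bigr).
\end{equation}

So RH alone already accounts, in (\ref{MS}), for half of the expected mean square.
The two statements parallel the results of Goldston \cite{Go} on the argument of
$\zeta$, and of Gallagher and Mueller \cite{GM} on the prime number theorem.

\medskip
\emph{Proof.} By (\ref{EZ}) and (i),
$\|E\|=\|Z(BT)-Z(aT)\|+O(a^{1/2}+B^{-1/2})+o(1)$. Now (\ref{BLK}) holds for all
$a>0$, and $\int_0^\infty\min(y/b^2,1)\,\d b=2\sqrt y$. Letting $a\to0$ and
$B\to\infty$, we find $\|E\|^2\to(2/\pi)\int\chi(y)\sqrt y\,\d y$.
By (\ref{MS}), the terms with $n\le\eps N$ contribute $O(\eps^{3/2}NTL)$.
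Approximating the indicator of $[\eps,1]$ from both sides gives the first assertion.

For the second, take $N=n$ and $Y=T$ in (\ref{RS}). Then
$E_n=-Z_n(T)+O(\sqrt n)$, and the zeros below $aT$ contribute $O(aTL)$.
It suffices to show, for fixed $0<a<1$, that
\[
\Sigma=\sum_{aT<\tau\le T}\e^{\mi n\theta(\tau)}=o(TL).
\]
Fix a real even Schwartz function $\psi$ with $\int\psi=1$ and $\hat\psi$ supported
in $[-1,1]$. Let $\Psi=\psi*\psi$, and fix $D\ge2$. We have
\[
\Sigma=\frac LD\int_0^{2T}\sum_{aT<\tau\le T}\psi\Bigl(\frac{(\tau-t)L}D\Bigr)
\e^{\mi n\theta(\tau)}\,\d t+O(1).
\]
Apply Cauchy--Schwarz, and then extend the integral to all real $t$:
\[
|\Sigma|^2\ll1+\frac{TL}D\sum_{aT<\tau,\tau'\le T}
\Psi\Bigl(\frac{(\tau-\tau')L}D\Bigr)\cos n\bigl(\theta(\tau)-\theta(\tau')\bigr).
\]
By (\ref{TH2}), the last sum equals, up to $o(TL)$, that of the Lemma with $B=1$ and
\[
r_b(v)=\Psi(v/D)\cos(v/b^2),\qquad
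g(\alpha,b)=\frac D{2\pi}\,\hat\psi\bigl(D(\alpha-b^{-2})\bigr)^2 .
\]
This $g$ is nonnegative, is supported in $[\hf,a^{-2}+\hf]$, and has integral
$\Psi(0)$ in $\alpha$. Hence $\limsup|\Sigma|^2/(TL)^2\ll1/D$, with a constant
independent of $D$. Let $D\to\infty$. \hfill$\square$

\section{The pointwise problem: a summary}

Under RH, the least exponent for $E_n$ is $1/4$ in mean square. For individual $n$
we have only placed it between $1/4$ and $1/2$. We expect
$E_n=O(n^{1/4+\eps})$, and have not proved it. The following construction shows
that no bound sharper than the one in (\ref{FIN}) follows from the limiting pair
statistics of the zeros and their counting function alone.

Assume RH, so that $\lambda_n=2\sum_\tau(1-\cos n\theta(\tau))$. Define
$\tilde\lambda_n$ and $\tilde E_n$ in the same way from displaced real ordinates
$\tilde\tau$. Let $\delta(n)\ge1/\log n$ tend to $0$, however slowly. Take a rapidly
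increasing sequence $n_i$, and put $t_i=\sqrt{\delta(n_i)\,n_i/\log n_i}$.

At step $i$, move every $\tau\in(t_i,2t_i]$ to the nearest point where
$\cos n_i\theta=1$, or else move every such $\tau$ to the nearest point where
$\cos n_i\theta=-1$. The displacements are $O(t_i^2/n_i)=o(1/\log\tau)$.
The two options give values of $\tilde\lambda_{n_i}$ differing by
$4(\mathcal N(2t_i)-\mathcal N(t_i))$, so one of them makes
$|\tilde E_{n_i}|\gg t_i\log t_i$. Later steps change this value by
$O(n_i^2\sum_{\tau>t_{i+1}}\tau^{-2})$, which is at most $1$ if the $n_i$ grow fast
enough. Thus
\[
\tilde E_n=\Omega\bigl(\sqrt{\delta(n)\,n\log n}\bigr).
\]
Yet the $\tilde\tau$ satisfy (\ref{NT}) and (\ref{PB}), and they satisfy
Hypothesis PC if the true zeros do. Likewise, for $0<\kappa<2$, the choice
$t_i=n_i^{1/(2+\kappa)}$ gives $\tilde E_n=\Omega(n^{1/(2+\kappa)})$ from
displacements of size only $O(\tau^{-\kappa})$.

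These sequences are not claimed to come from Euler products, so they do not refute
the expected bound. They do show that a proof of it must use information about the
zeros far below the scale of their mean spacing.

\end{document}
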